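\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\pa}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title{Non-BPS Vortex--Antivortex Equilibria of\\ Gauged Harmonic Maps in Every Topological Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finite-energy critical points of the planar $O(3)$ sigma model and of the critically coupled Abelian Higgs model are known to solve first-order BPS equations. We prove that this equivalence fails for the gauged harmonic map model, which combines the two, and that it fails in every topological class. For each symmetry-breaking vacuum and each pair of integers $(N,P)$, the second-order equations have infinitely many smooth finite-energy non-BPS solutions of degrees $(N,P)$. This includes the classes with $NP<0$, which contain no BPS solution. We also prove a sharp positive result. The model has four species of vortices, a solution containing at most two of them is BPS, and three are enough for a counterexample. For the dually gauged model of Han, Huang, and Yang, we obtain non-BPS solutions for all couplings.
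\end{abstract}

\section{Introduction}

Much of what is known rigorously about multiple solitons in gauge theory rests on the reduction of Bogomol'nyi \cite{B} and Prasad and Sommerfield \cite{PS}. It replaces the equations of motion by first-order equations whose solutions minimize the energy in a topological class. A basic question about any such theory is whether solutions are lost in the reduction. In the two classical planar theories none are. A finite-energy harmonic map from $\R^2$ to $S^2$ is holomorphic or antiholomorphic \cite{EW,SU}, so the solitons of Belavin and Polyakov \cite{BP} exhaust the static $O(3)$ sigma model. Likewise, Taubes \cite{T2,JT} proved that every finite-energy solution of the critically coupled Ginzburg--Landau equations is one of the multivortices constructed in \cite{T1}. In both theories, therefore, solitons and antisolitons cannot be in equilibrium. Higher dimensions are different: there are non-minimal monopoles \cite{T3}, in fact infinitely many of each charge \cite{T4}, and there are non-self-dual Yang--Mills fields \cite{SSU}.

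The gauged harmonic map model of Schroers \cite{Sch1,Sch2} joins the two planar theories. Its Higgs field takes values in $S^2$, and rotations about one axis are gauged. Yang \cite{Y1,Y2} showed that its BPS equations admit vortices and antivortices at arbitrary positions, given by the zeros and poles of a meromorphic section. This work was extended to compact surfaces in \cite{SSY}, and the moduli spaces and the linearized operator of the BPS solutions were studied in \cite{RS,GHS}. Han, Huang, and Yang \cite{HHY} formulated a dually gauged version with two maps. They derived its second-order equations, observed that the BPS equations imply them, and solved the latter completely. As far as we know, the converse implication has not been decided, even for a single map.

In this work we settle the question for every symmetry-breaking vacuum. The converse is false in every topological class, and each class contains non-BPS solutions of arbitrarily large energy. Thus the model behaves like the monopole theory, and unlike either of its planar parents. We also find what remains of Taubes's theorem: it holds for solutions containing at most two species of vortices, and this number cannot be raised.

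The mechanism is simple to describe. A vortex may sit at either pole of $S^2$ and may be holomorphic or antiholomorphic, which gives four species. Vortices of the same holomorphic type exert no force on one another. Vortices of opposite types attract if they sit at the same pole, and repel if they sit at opposite poles. The Abelian Higgs model has only the attraction. Here we can build both cables and struts out of chains of vortices, and assemble them into a framework in equilibrium.

The use of balanced frameworks in gluing problems goes back to Kapouleas \cite{K}. It was developed for semilinear equations by Musso, Pacard, and Wei \cite{MPW} and by Ao, Musso, Pacard, and Wei \cite{AMPW}, and our condition $\cC\neq0$ in Section 5 is a version of the closability condition of \cite{AMPW}. Ting and Wei \cite{TW} applied the method to the Ginzburg--Landau equations away from critical coupling. Our gauge-fixed reduction follows the pattern of \cite{St,GS}, and the force law is the analogue of the one in \cite{Sp}. At critical coupling the interaction is bipartite. We exploit this by superposing just two exact BPS solutions, one of each type. As a result, frameworks with arbitrarily small angles are allowed, and this is what lets us prescribe the degrees.

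The paper is arranged as follows. Section 2 describes the model and its four species, and Section 3 states the theorems. Section 4 reduces the second-order equations to a balance of forces. Section 5 constructs the equilibria. Section 6 proves the equivalence theorem, and Section 7 treats the dually gauged model. Section 8 contains a summary and some open questions.

\section{Second-order and BPS equations of gauged harmonic maps}

\subsection{The model and its BPS reduction}

Fix $\sigma\in(-1,1)$ and let $\bn=(0,0,1)$. For a map $\phi:\R^2\to S^2$ and a real one-form $A$, put
\[
X=\bn\times\phi,\quad D_j\phi=\pa_j\phi-A_jX,\quad F=\pa_1A_2-\pa_2A_1,\quad \mu=\phi_3-\sigma,\quad g=|X|^2=1-\phi_3^2 .
\]
The energy of $u=(\phi,A)$ is
\begin{equation}\label{E}
E(u)=\int_{\R^2}\cH\,\dd x,\qquad \cH=\tfrac12\left(F^2+|D\phi|^2+\mu^2\right).
\end{equation}
The mass of the vacuum is $m=\sqrt{1-\sigma^2}$. For a vector field $\xi$ tangent to $S^2$ along $\phi$, let $J\xi=\phi\times\xi$, and let $\nabla_j\xi$ be the tangential part of $\pa_j\xi-A_j\bn\times\xi$. Then
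\begin{equation}\label{id}
\begin{gathered}
\pa_j\mu=JX\cdot D_j\phi,\qquad \nabla_jX=\phi_3JD_j\phi,\qquad \nabla_1D_2\phi-\nabla_2D_1\phi=-FX,\\
[\nabla_1,\nabla_2]=-\big(\phi\cdot(D_1\phi\times D_2\phi)+\phi_3F\big)J .
\end{gathered}
\end{equation}
The Euler--Lagrange equations are
\begin{equation}\label{EL}
\nabla_jD_j\phi=\mu JX,\qquad \pa_1F=-X\cdot D_2\phi,\qquad \pa_2F=X\cdot D_1\phi .
\end{equation}
By a \emph{solution} we mean a smooth finite-energy solution of \eqref{EL} on $\R^2$. Set
\[
\alpha=D_1\phi-JD_2\phi,\qquad \beta=D_1\phi+JD_2\phi,\qquad p=F-\mu,\qquad q=F+\mu .
\]
Then
\begin{equation}\label{Bog}
\cH=\tfrac12(|\beta|^2+p^2)+\phi\cdot(\pa_1\phi\times\pa_2\phi)+\operatorname{curl}(\mu A),
\end{equation}
and the last two terms are null Lagrangians. The BPS equations are
\begin{equation}\label{BPS}
\beta=0,\ p=0\qquad\text{or}\qquad \alpha=0,\ q=0 .
\end{equation}
Either pair implies \eqref{EL}. We will use two symmetries. Reflection of the plane exchanges $\alpha$ with $\beta$ and $p$ with $-q$. The substitution $(\phi,A,\sigma)\mapsto((\phi_1,-\phi_2,-\phi_3),-A,-\sigma)$ exchanges the poles and reverses the signs of $p$ and $q$.

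The covariant translations of a field $u$ are
\[
V_1(u)=(D_1\phi,\,F\,\dd x_2),\qquad V_2(u)=(D_2\phi,\,-F\,\dd x_1).
\]
For any field $u$ and any compactly supported vector field $\Xi$ on $\R^2$, \eqref{id} and an integration by parts give
\begin{equation}\label{T}
\langle E'(u),\Xi^kV_k(u)\rangle=\int T_{kl}\,\pa_l\Xi^k\,\dd x,\qquad
T_{kl}=D_k\phi\cdot D_l\phi+\tfrac12\delta_{kl}\big(F^2-\mu^2-|D\phi|^2\big).
\end{equation}
Here and below $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R^2)$.

\subsection{Four species of vortices}

Let $u$ be a solution. From \eqref{id} and \eqref{EL} we get
\begin{equation}\label{first}
\pa_1p=-JX\cdot\beta,\qquad \pa_2p=X\cdot\beta,\qquad (\nabla_1-J\nabla_2)\beta=-pJX,
\end{equation}
and hence
\begin{equation}\label{p}
|\nabla p|^2=g|\beta|^2,\qquad \Delta p=gp+\phi_3|\beta|^2 .
\end{equation}
Apply $\nabla_1+J\nabla_2$ to the last equation in \eqref{first}, and use the reflected identities for $\alpha$ and $q$. Since $4\cH=|\alpha|^2+|\beta|^2+p^2+q^2$, we find $\Delta\cH\ge-C(\cH+\cH^2)$. For nonnegative functions satisfying this inequality, the mean value inequality \cite{We} states that $\cH(x)\le C\int_{B_1(x)}\cH$ whenever the integral is small enough. Therefore
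\begin{equation}\label{decay}
\cH(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}
In particular the Brouwer degrees $N=\deg(\phi,\bn)$ and $P=\deg(\phi,-\bn)$ are defined. They label the topological class.

In a local Coulomb gauge, \eqref{EL} is an analytic elliptic system, so $u$ is real analytic \cite{M}. Thus $p,q,g$ are real analytic on $\R^2$, and $g\not\equiv0$ by \eqref{decay}.

A \emph{vortex} is a point where $\phi=\vep\bn$ with $\vep=\pm1$. We call $\vep$ its \emph{pole}. Let $w=(\phi_1+\ii\phi_2)/(1+\phi_3)$, and let $z$ be the complex coordinate centered at the vortex. The first equation in \eqref{EL} gives $|\Delta w^\vep|\le C(|w^\vep|+|\nabla w^\vep|)$, so the leading Taylor term of $w^\vep$ is harmonic:
\begin{equation}\label{taylor}
w^\vep=a_+z^k+a_-\bar z^k+O(|z|^{k+1}),\qquad k\geq 1,\quad (a_+,a_-)\ne(0,0).
\end{equation}
The vortex has \emph{type} $t=+1$ if $|a_+|\ge|a_-|$, and type $t=-1$ if $|a_-|\ge|a_+|$. In the degenerate case $|a_+|=|a_-|$ it counts as being of both types. Its \emph{species} is the pair $(t,\vep)$. It is \emph{nondegenerate} if $k=1$ and $|a_+|\neq|a_-|$, and then $t$ is the local degree of $\phi$.

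A BPS solution has vortices of one type only, so that $N,P\ge0$ or $N,P\le0$. The vortices and antivortices of \cite{Y1,Y2,HHY} are the species $(+,+)$ and $(+,-)$.

\subsection{The basic vortices}

Away from the vortices write $w=\re^{s_0+s+\ii\vartheta}$, where $\tanh s_0=-\sigma$, and put $b=\dd\vartheta-A$. Then
\begin{equation}\label{sb}
\mu=-h(s),\qquad g=h'(s),\qquad F=-\operatorname{curl}b,\qquad D_j\phi=-\pa_js\,JX+b_jX,
\end{equation}
where $h(s)=\tanh(s_0+s)-\tanh s_0$. Note that $h(0)=0$ and $h'(0)=m^2$. Write $*\dd s=(-\pa_2s,\pa_1s)$. A BPS solution of type $t$, with vortices at points $y_j$ and poles $\vep_j$, is obtained by taking $\vartheta=t\sum_j\vep_j\arg(x-y_j)$ and $b=t*\dd s$, where
\begin{equation}\label{taubes}
\Delta s=h(s)+2\pi\sum_j\vep_j\delta_{y_j},\qquad s\to0\ \text{ as }|x|\to\infty .
\end{equation}
Since $h$ is increasing, \eqref{taubes} has at most one solution.

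Let $S_\vep$ be the solution with one vortex of pole $\vep$ at the origin (cf.\ \cite{Y2}). For $\vep=1$ it exists because $0$ is a supersolution and $\frac12\ln\frac{|x|^2}{\lambda+|x|^2}$ is a subsolution for large $\lambda$. The case $\vep=-1$ follows by symmetry. The function $S_\vep$ is radial, $\vep S_\vep<0$, and it decays exponentially by comparison. It is thus a nonzero decaying solution of $\Delta S=(h(S)/S)S$, whose potential tends to $m^2$ exponentially. Asymptotic integration of this ordinary differential equation gives constants $c_\pm>0$ such that
\begin{equation}\label{tail}
S_\vep(x)=-\vep c_\vep K_0(m|x|)+O(\re^{-3m|x|/2}),\qquad |x|\ge1,
\end{equation}
together with all derivatives. Here $K_0$, and later $K_1=-K_0'$, are the modified Bessel functions. The corresponding field is the \emph{basic vortex} of species $(t,\vep)$. Its magnetic flux is $2\pi t\vep$.

\section{Existence and equivalence theorems}

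Our main result is the following.

\begin{theorem}\label{th1}
Let $\sigma\in(-1,1)$ and $(N,P)\in\mathbb Z^2$. The equations \eqref{EL} have a sequence of smooth finite-energy solutions of degrees $(N,P)$, none of which satisfies the BPS equations \eqref{BPS}, and whose energies tend to infinity. Each of these solutions has finitely many vortices, all nondegenerate, and contains vortices of both types.
\end{theorem}

The next theorem says how far the equivalence of the first- and second-order equations does extend.

\begin{theorem}\label{th2}
Let $\sigma\in(-1,1)$. A smooth finite-energy solution of \eqref{EL} that contains at most two of the four species of vortices satisfies \eqref{BPS}. In particular, this holds whenever $\phi$ omits one of the poles. On the other hand, there are infinitely many non-BPS solutions containing exactly three species.
\end{theorem}

The dually gauged model \cite{HHY} has two maps $\phi,\psi$ into $S^2$, coupled to the gauge fields $A^{(1)}=a\hat A+b\tilde A$ and $A^{(2)}=c\hat A+d\tilde A$, where $ad-bc\neq0$. Let $\mathsf F$ be the vector of their curvatures, let $\mathsf M=(\phi_3,\psi_3)$, and let $\mathsf C$ be the Gram matrix of $(a,b)$ and $(c,d)$. The energy is
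\begin{equation}\label{dual}
\int_{\R^2}\Big\{\tfrac12\mathsf F\cdot\mathsf C^{-1}\mathsf F+|D\phi|^2+|D\psi|^2+2\,\mathsf M\cdot\mathsf C\,\mathsf M\Big\}\,\dd x .
\end{equation}
Its BPS equations require, in particular, that $\beta=0$ for both maps or that $\alpha=0$ for both maps.

\begin{theorem}\label{th3}
For all couplings with $ad-bc\ne0$, the energy \eqref{dual} has a smooth finite-energy critical point that is not BPS.
\end{theorem}

Theorem \ref{th3} is much softer than Theorem \ref{th1}, because two maps can choose their types independently.

\section{Planar solutions: reduction to a balance of forces}

Fix $\kappa\in(0,\frac12)$ and $C_0>0$. Consider points $y=(y_j)$ labeled by species $(t_j,\vep_j)$, with both types present. We call $y$ \emph{$\ell$-separated} if there are at most $C_0\ell^4$ points, $|y_j|\le C_0\ell^5$, and
\[
|y_i-y_j|\ge\kappa\ell\quad(i\neq j),\qquad |y_i-y_j|\ge\ell-C_0\quad(t_i\ne t_j).
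\]
Throughout, $\ell$ is large, and constants do not depend on $\ell$ or $y$. We write $A\lesssim B$ for $A\le C\ell^CB$, and we set
\[
\eta=\re^{-m\kappa\ell/16},\qquad m'=(1-\kappa/64)m,\qquad\text{so that}\quad \re^{-m'\ell}=\eta^{-1/4}\re^{-m\ell}.
\]
The interaction energy is
\begin{equation}\label{W}
W(y)=-4\pi m^2\sum_{t_i=+1,\ t_j=-1}\vep_i\vep_j\,c_{\vep_i}c_{\vep_j}K_0(m|y_i-y_j|).
\end{equation}
For an infinitesimal Euclidean motion $\Xi$ of the plane, let $[\Xi]=|\Xi(0)|+|\nabla\Xi|$. The goal of this section is the following statement.

\begin{proposition}\label{red}
For every $\ell$-separated $y$ there are vectors $f_j(y)\in\R^2$, continuous in $y$, with these properties.
\begin{enumerate}
\item[(a)] $|f_j+\nabla_{y_j}W|\lesssim\eta^{3/4}\re^{-m\ell}$.
\item[(b)] $\big|\sum_jf_j\cdot\Xi(y_j)\big|\lesssim\eta\,[\Xi]\,|f|$ for every infinitesimal Euclidean motion $\Xi$.
\item[(c)] If $f(y)=0$, there is a solution with exactly one vortex near each $y_j$ and no other vortices. That vortex is nondegenerate and of species $(t_j,\vep_j)$. The energy is at least a fixed positive multiple of the number of points.
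\end{enumerate}
\end{proposition}

\subsection{Superposition of two BPS solutions}

Let $S_j=S_{\vep_j}(\cdot-y_j)$, and let $\rho^\pm(x)$ be the distance from $x$ to the points of type $\pm$. Note that $\rho^++\rho^-\ge\ell-C_0$.

\begin{lemma}\label{multi}
Equation \eqref{taubes} for the points of type $\pm$ has a solution $s^\pm=\sum_{t_j=\pm}S_j+\zeta^\pm$, where $\zeta^\pm$ is smooth and $|\pa^k\zeta^\pm|\lesssim\eta\,\re^{-m'\rho^\pm}$ for each $k\ge0$.
\end{lemma}

\begin{proof}
Drop the sign and let $S=\sum S_j$. We must solve
\[
-\Delta\zeta+h(S+\zeta)-h(S)=R,\qquad R=\sum h(S_j)-h(S).
\]
All terms are smooth across the $y_j$, since $h(s)$ is a smooth function of $\re^{2s}$ and of $\re^{-2s}$. At any $x$, all centers except the nearest are at distance at least $\max\{\rho,\kappa\ell/2\}$. Since $h(a+b)-h(a)-h(b)=O(|b|\min\{1,|a|\})$, it follows that $|R|\lesssim\re^{-m\kappa\ell/2}\re^{-m\rho}$. The derivatives of $R$ obey the same bound.

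Fix $R_0$ so that $h'(S+b)\ge\frac12(m^2+m'^2)$ when $\rho\ge R_0$ and $|b|\le1/R_0$. The function $\psi=\exp(-m'\sqrt{B^2+|x|^2})$ satisfies $\Delta\psi\le m'^2\psi$ everywhere. If the constant $B$ is large, it also satisfies $\Delta\psi<0$ for $|x|\le R_0$. Hence $\Psi=\sum\psi(\cdot-y_j)$ satisfies
\[
-\Delta\Psi+h'(S+b)\Psi\ge c\Psi\quad(|b|\le1/R_0),\qquad c\,\re^{-m'\rho}\le\Psi\lesssim\re^{-m'\rho}.
\]
For a suitable $\epsilon\lesssim\re^{-m\kappa\ell/2}$, the functions $\epsilon\Psi$ and $-\epsilon\Psi$ are therefore a supersolution and a subsolution. This gives $\zeta$ and its bound. Interior elliptic estimates bound the derivatives.
\end{proof}

Define $u_0=(\phi_0,A_0)$ in the variables of \eqref{sb} by
\begin{equation}\label{u0}
s=s^++s^-,\qquad \vartheta=\sum_jt_j\vep_j\arg(x-y_j),\qquad b=*\dd(s^+-s^-).
\end{equation}
This field is smooth, and $E(u_0)\lesssim1$. By uniqueness in \eqref{taubes}, it depends continuously on $y$ in $C^\infty_{\rm loc}$.

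Let $B_j=B_{\kappa\ell/4}(y_j)$. On $B_j$, after a gauge transformation, $u_0$ differs from the basic vortex of species $(t_j,\vep_j)$ by $\lesssim\eta$ in every $C^k$. Where $\min\rho^\pm\ge\kappa\ell/8$, it differs from the vacuum by $\lesssim\eta$ in the same sense. In particular, on every unit disc there is a gauge in which $u_0$ is uniformly bounded in $C^k$.

We claim that
\begin{equation}\label{err}
|E'(u_0)|\lesssim\re^{-m'(\rho^++\rho^-)},\qquad\text{and hence}\qquad\|E'(u_0)\|\lesssim\re^{-m'\ell}.
\end{equation}
Where $\rho^+\le1$, the field $u_0$ is a perturbation of size $\lesssim\re^{-m'\rho^-}$ of the exact solution defined by $s^+$. The same holds with the signs exchanged. Elsewhere, $E'$ is a smooth function $\Phi$ of the two-jet of $(s,b)$. This jet is a sum $j^++j^-$ with $\Phi(j^+)=\Phi(j^-)=\Phi(0)=0$. So $\Phi(j^++j^-)=O(|j^+||j^-|)$, which proves the claim.

\subsection{The linearized operator}

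Given a background $u=(\phi,A)$ and a pair $v=(\xi,a)$ with $\xi\perp\phi$, put
\[
u_v=\Big(\frac{\phi+\xi}{|\phi+\xi|},\,A+a\Big),\qquad \cE(v)=E(u_v).
\]
Sobolev norms of $v$ are taken with the connection $\nabla$. Infinitesimal gauge transformations are $G\gamma=(\gamma X,\dd\gamma)$, with adjoint $G^*v=X\cdot\xi-\operatorname{div}a$. Let $L=\cE''(0)+GG^*$. Differentiating twice and integrating by parts, we get
\begin{equation}\label{L}
\langle Lv,v\rangle=\int\Big\{|\nabla v|^2+g|v|^2+4\phi_3a_j\,\xi\cdot JD_j\phi-\sum_j(\xi\cdot JD_j\phi)^2-\mu\phi_3|\xi|^2\Big\}\,\dd x .
\end{equation}
Thus $L$ is $\nabla^*\nabla$ plus a potential, and the potential is close to $m^2$ wherever $u$ is close to the vacuum.

\begin{lemma}\label{nondeg}
At a basic vortex, $L\ge0$, the kernel of $L$ is spanned by $V_1,V_2$, and $G^*V_k=0$. Moreover,
\[
\langle Lv,v\rangle\ge c\|v\|_{H^1}^2-C\sum_k\langle v,V_k\rangle^2 .
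\]
\end{lemma}

\begin{proof}
By reflection we may take $t=+1$. Let complex numbers act on tangent vectors through $J$, and write $\mathsf a=a_1+\ii a_2$. By \eqref{Bog},
\[
\langle Lv,v\rangle=\|(\nabla_1+J\nabla_2)\xi-\mathsf aX\|^2+\|\operatorname{curl}a-JX\cdot\xi\|^2+\|G^*v\|^2 .
\]
By \eqref{id} and \eqref{EL}, all three terms vanish for $v=V_k$.

Conversely, let $v$ be in the kernel, and write $\xi=\varphi X$ away from the origin, with $\varphi$ complex. Since $(\nabla_1+J\nabla_2)X=\phi_3J\beta=0$, we obtain
\[
(\pa_1+\ii\pa_2)\varphi=\mathsf a,\qquad(\pa_1-\ii\pa_2)\mathsf a=g\varphi .
\]
Hence $\Delta\varphi=g\varphi$. If $\xi(0)=0$, then $\varphi$ is bounded and its singularity is removable. As $\varphi\to0$ at infinity, the maximum principle gives $\varphi=0$, so $v=0$. The kernel therefore has real dimension at most two. The last assertion follows because, by \eqref{L}, the essential spectrum lies in $[m^2,\infty)$.
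\end{proof}

From now on the background is $u_0$. Choose a smooth partition $\chi_0^2+\sum_j\chi_j^2=1$ with gradients $O(1/\ell)$. Here $\chi_j$ is radial about $y_j$, is supported in $B_j$, and equals one on $B_{\kappa\ell/8}(y_j)$. Set $Z_{jk}=\chi_jV_k(u_0)$. Comparison with the basic vortices gives
\begin{equation}\label{Z}
\|LZ_{jk}\|+\|G^*Z_{jk}\|\lesssim\eta .
\end{equation}
For different $j$ these fields have disjoint supports, and their Gram matrix is uniformly bounded and uniformly positive.

Let $v$ be orthogonal to all $Z_{jk}$. The localization formula reads
\[
\langle Lv,v\rangle=\langle L\chi_0v,\chi_0v\rangle+\sum_j\langle L\chi_jv,\chi_jv\rangle+O(\ell^{-2})\|v\|^2 .
\]
The first term is at least $c\|\chi_0v\|_{H^1}^2$ by \eqref{L}. To the others we apply Lemma \ref{nondeg}, using the closeness of $u_0$ to a basic vortex on $B_j$ and the relation $\langle\chi_jv,V_k(u_0)\rangle=0$. We conclude that
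\begin{equation}\label{coer}
\langle Lv,v\rangle\ge c\|v\|_{H^1}^2 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the complement of the $Z_{jk}$. By \eqref{Z}, \eqref{coer}, and local elliptic estimates, $\Pi L$ has an inverse on this complement which is bounded from $L^2$ to $H^2$, uniformly in $\ell$ and $y$.

\subsection{The projected problem and the force law}

Write $\cE'(v)+GG^*v=\cE'(0)+Lv+Q(v)$. The remainder $Q$ consists of terms of the forms $v\nabla^2v$, $\nabla v\nabla v$, $v\nabla v$, and $vv$, with uniformly bounded coefficients depending smoothly on $v$. Since $H^2\subset L^\infty\cap W^{1,4}$, we have
\[
\|Q(v)-Q(v')\|\le C(\|v\|_{H^2}+\|v'\|_{H^2})\|v-v'\|_{H^2}
\]
on a fixed small ball of $H^2$. By \eqref{err} and the contraction principle, a fixed smaller ball contains a unique $v=\Pi v$ such that
\begin{equation}\label{proj}
\cE'(v)+GG^*v=Z_\lambda:=\sum_{j,k}\lambda_{jk}Z_{jk}
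\end{equation}
for some real numbers $\lambda_{jk}$. It satisfies $\|v\|_{H^2}\lesssim\re^{-m'\ell}$.

Define $f_j=(\langle Z_\lambda,Z_{jk}\rangle)_{k=1,2}$, so that $|f|$ and $|\lambda|$ are comparable. When $y$ converges, the corresponding $v$ converge weakly along subsequences, and every limit solves the limiting problem \eqref{proj}. By uniqueness, $f$ is continuous.

\begin{proof}[Proof of Proposition \ref{red}(a)]
Pair \eqref{proj} with $Z_{jk}$. By \eqref{T}, \eqref{Z}, and the bound on $v$,
\begin{equation}\label{flux}
\Big|f_{jk}-\int T_{kl}(u_0)\,\pa_l\chi_j\,\dd x\Big|\lesssim\eta\,\re^{-m'\ell}.
\end{equation}
From \eqref{sb} and \eqref{u0} we compute
\begin{align*}
T_{kl}(u_0)={}&2g\big(\pa_ks^+\pa_ls^-+\pa_ls^+\pa_ks^--\delta_{kl}\nabla s^+\cdot\nabla s^-\big)\\
&+\tfrac12\delta_{kl}\big\{(h(s^+)-h(s^-))^2-h(s^++s^-)^2\big\}.
\end{align*}
The expression in braces vanishes when $s^+=0$ or $s^-=0$. It therefore equals $-4m^4s^+s^-(1+O(|s^+|+|s^-|))$. Let
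\[
U^\pm=-\sum_{t_i=\pm}\vep_ic_{\vep_i}K_0(m|x-y_i|).
\]
On the support of $\nabla\chi_j$ we have $\rho^\pm\ge\kappa\ell/8$. There, \eqref{tail} and Lemma \ref{multi} show that $s^\pm-U^\pm$ and its gradient are $\lesssim\eta\,\re^{-m'\rho^\pm}$. So, up to an error $\lesssim\eta\,\re^{-m'\ell}$, we may replace $T_{kl}(u_0)$ in \eqref{flux} by $2m^2B_{kl}$, where
\[
B_{kl}=\pa_kU^+\pa_lU^-+\pa_lU^+\pa_kU^--\delta_{kl}(\nabla U^+\cdot\nabla U^-+m^2U^+U^-).
\]
In the sense of distributions,
\[
\pa_lB_{kl}=\pa_kU^-\,(\Delta-m^2)U^++\pa_kU^+\,(\Delta-m^2)U^-,\qquad (\Delta-m^2)U^\pm=2\pi\sum_{t_i=\pm}\vep_ic_{\vep_i}\delta_{y_i}.
\]
Consequently
\[
2m^2\int B_{kl}\,\pa_l\chi_j\,\dd x=-4\pi m^2\vep_jc_{\vep_j}\,\pa_kU^{-t_j}(y_j)=-\frac{\pa W}{\pa y_j^k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}(b) and (c)]
We first control the gauge term. Put $\gamma=G^*v\in H^1$, so that $\cE'(v)=Z_\lambda-G\gamma$. Gauge invariance of $E$, expressed in our chart, gives
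\begin{equation}\label{gauge}
\big\langle Z_\lambda-G\gamma,\ G\gamma'+O(|v||\gamma'|)\big\rangle=0\qquad\text{for all }\gamma'\in H^1 .
\end{equation}
Also $\|G\gamma'\|^2=\int(|\nabla\gamma'|^2+g\gamma'^2)\ge c\|\gamma'\|_{H^1}^2$, because $g\ge m^2/2$ outside discs of a fixed radius around the $y_j$.

Let $\varpi=\max\{1,|x|/\ell^6\}$ and $\varpi_R=\min\{\varpi,R\}$. These weights equal one on the support of $Z_\lambda$, and $|\nabla\varpi_R|\le\ell^{-6}\varpi_R$. Take $\gamma'=\varpi_R^2\gamma$ in \eqref{gauge}, and use
\[
\langle G\gamma,G(\varpi_R^2\gamma)\rangle=\|G(\varpi_R\gamma)\|^2-\|\gamma\nabla\varpi_R\|^2 .
\]
After absorbing the small terms we obtain
\[
\|\varpi_R\gamma\|_{H^1}^2\le C\big(\|G^*Z_\lambda\|+\|v\|_\infty|\lambda|\big)\|\gamma\| .
\]
By \eqref{Z}, letting $R\to\infty$ gives
\begin{equation}\label{gam}
\|\varpi\,G\gamma\|\lesssim\eta|\lambda| .
\end{equation}

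Now let $u=(u_0)_v$, and let $\Xi$ be an infinitesimal Euclidean motion. The identity \eqref{T} holds for $u$ by approximation. Apply it to $\chi(x/R)\Xi$, where $\chi$ is a cutoff function equal to one near the origin. Its right side tends to zero as $R\to\infty$, since $T$ is symmetric and integrable and $|\Xi||\nabla(\chi(x/R))|$ is bounded.

On the left side, $V_k(u)$, expressed in the chart, differs from $V_k(u_0)$ by $\lesssim\eta$ in $L^2$, and its norm is $\lesssim1$. Since $|\Xi|\lesssim[\Xi]\varpi$, the term $G\gamma$ is controlled by \eqref{gam}. We obtain
\[
|\langle Z_\lambda,\Xi^kV_k(u_0)\rangle|\lesssim\eta\,[\Xi]\,|\lambda| .
\]
For a basic vortex, $V_k\cdot V_l=(\frac12|D\phi|^2+F^2)\delta_{kl}$ is radial and decays exponentially. So on $B_j$ we may replace $\Xi$ by $\Xi(y_j)$, by parity, and then $V_k(u_0)$ by $Z_{jk}$. Both errors are of the order already present. This proves (b).

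If $f=0$, then $\lambda=0$, and \eqref{gam} gives $G\gamma=0$. Hence $\cE'(v)=0$, and $u$ solves \eqref{EL} with finite energy. Elliptic regularity for \eqref{proj} shows that $v$ is smooth and that $\|v\|_{C^1}\to0$ as $\ell\to\infty$. The assertions of (c) now follow from the corresponding properties of $u_0$.
\end{proof}

\section{Planar solutions: equilibrium networks and prescribed degrees}

\subsection{Networks of cables and struts}

Consider a finite plane graph with nodes $x_v$ and straight edges $e$ of lengths $L_e$, which meet only at common endpoints. A \emph{stress} is a family of numbers $\omega_e$ such that $\sum_e\omega_e\,\dd L_e=0$, where $\dd L_e$ is the differential with respect to the node positions. Equivalently, the tensions $\omega_e$ balance at each node. Testing with a dilation gives
\begin{equation}\label{vir}
\sum_e\omega_eL_e=0 .
\end{equation}
A \emph{network} is such a graph, together with a stress $\omega$ and types $t_v=\pm1$, subject to the following conditions.
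\begin{enumerate}
\item[(N1)] There are $n_0$ nodes and $2n_0-2$ edges. The space of stresses is spanned by $\omega$, and no $\omega_e$ vanishes. An edge is a \emph{cable} if $\omega_e>0$ and a \emph{strut} if $\omega_e<0$.
\item[(N2)] The two ends of each strut $e$ have the same type, denoted by $t_e$.
\end{enumerate}
By (N1), $\dd L=(\dd L_e)$ has the largest possible rank $2n_0-3$. So its kernel consists of the infinitesimal Euclidean motions, and its image is $\omega^\perp$. Also, a network remains a network when its nodes are slightly moved, with $\omega$ varying smoothly.

Let $\Gamma_e=c_+^2$ for cables and $\Gamma_e=c_+c_-$ for struts. Define
\[
\cC=\sum_e\omega_eL_e\ln\frac{|\omega_e|}{\Gamma_e},\qquad
\mathcal T=\sum_vt_v\Big(1-\frac{\deg v}2\Big),\qquad
\Lambda=\sum_{\rm struts}t_eL_e .
\]

We divide each edge $e$ into $n_e$ equal \emph{links}. We say that $n_e$ has the \emph{right parity} if it is even exactly when the ends of $e$ have the same type. The nodes and division points are then labeled as follows. Types alternate along every edge. All nodes, and all points of cables, have the pole $+1$. Along struts the poles alternate. By \eqref{W}, a link of length $r$ on the edge $e$ has the energy
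\[
W_e(r)=-4\pi m^2\operatorname{sgn}(\omega_e)\,\Gamma_eK_0(mr).
\]
The interior points of an edge with ends $v,v'$ have types adding up to $-\frac12(t_v+t_{v'})$. A strut contains $n_e/2$ points of pole $-1$, all of type $-t_e$. A field with nondegenerate vortices of these species therefore has
\begin{equation}\label{deg}
N+P=\mathcal T,\qquad P=-\frac12\sum_{\rm struts}t_en_e .
\end{equation}

For large $\ell$, define $r_e$ and $\nu_e$ by
\[
\Gamma_eK_1(mr_e)=|\omega_e|K_1(m\ell),\qquad \nu_e=\ell L_e/r_e .
\]
The asymptotics of $K_1$ give
\begin{equation}\label{re}
mr_e=m\ell-\ln\frac{|\omega_e|}{\Gamma_e}+O(\ell^{-1}),\qquad \nu_e=L_e+O(\ell^{-1}).
\end{equation}

\begin{proposition}\label{net}
Let $\cN$ be a network with $\cC\ne0$, and let $B>0$. The following holds for all networks sufficiently close to $\cN$ and all sufficiently large $\ell$. If the integers $n_e$ have the right parity and $|n_e-\ell^4\nu_e|\le B$, then \eqref{EL} has a solution whose vortices are nondegenerate and correspond one-to-one, with the same species, to the labeled points. Its energy is at least $c\ell^4$.
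\end{proposition}

\begin{proof}
All estimates below are uniform near $\cN$. We put the origin at the barycenter of the nodes $x=(x_v)$.

\emph{Step 1: the nodes.} For node positions $x'$ near $x$, define
\[
U_\nu(x')=\frac1{4\pi m^3\ell K_1(m\ell)}\sum_e\nu_e\,W_e\Big(\frac{\ell L_e(x')}{\nu_e}\Big).
\]
At $x'=x$ we have $\pa U_\nu/\pa L_e=\omega_e$, so $x$ is a critical point. Since $-rK_1'(r)/K_1(r)=r+\frac12+O(r^{-1})$, \eqref{re} shows that the Hessian is $-m\ell\,Q_0+Q_1+O(\ell^{-1})$, where
\[
Q_0(\dot x)=\sum_e\frac{\omega_e}{L_e}\dot L_e^2,\qquad
Q_1(\dot x)=\sum_e\frac{\omega_e}{L_e}\Big\{|\dot x_e^\perp|^2+\Big(\ln\frac{|\omega_e|}{\Gamma_e}-\frac12\Big)\dot L_e^2\Big\}.
\]
Here $\dot L_e=\dd L_e(\dot x)$, and $\dot x_e^\perp$ is the transverse relative displacement of the ends of $e$.

A vector $\dot x$ is in the radical of $Q_0$ exactly when $(\omega_e\dot L_e/L_e)$ is orthogonal to $\omega^\perp$. This means that $(\dot L_e)$ is a multiple of $(L_e)$. So on the orthogonal complement $\Sigma$ of the Euclidean motions, the radical is spanned by the dilation $\dot x=x$. By \eqref{vir}, $Q_1(x)=\cC$. In a splitting $\Sigma=\R x\oplus\Sigma'$, the Hessian is therefore
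\[
\begin{pmatrix}\cC+O(\ell^{-1})&O(1)\\ O(1)&-m\ell\,Q_0|_{\Sigma'}+O(1)\end{pmatrix},
\]
with $Q_0|_{\Sigma'}$ invertible. Its Schur complement is $\cC+O(\ell^{-1})$, so its inverse is bounded uniformly in $\ell$.

Now replace $\nu_e$ by $\nu_e'=n_e/\ell^4=\nu_e+O(\ell^{-4})$. At $x$, the gradient changes by $O(\ell^{-3})$ and the Hessian by $O(\ell^{-2})$. Third derivatives are $O(\ell^2)$ within distance $\ell^{-1}$ of $x$. The contraction principle gives a critical point $x^*=x+O(\ell^{-3})$ of $U_{\nu'}$ on $x+\Sigma$, where the Hessian on $\Sigma$ still has a bounded inverse. By Euclidean invariance, $x^*$ is a critical point without constraint.

\emph{Step 2: the chains.} Place the nodes at $\ell^5x^*$ and divide each edge into $n_e$ equal links. Call the resulting points $y^*$. The links have length $\ell+O(1)$. Let $W_0(y)$ be the sum of the link energies. Then $y^*$ is a critical point of $W_0$: the forces cancel at the division points by symmetry, and at the nodes by Step 1.

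Split any displacement of $y^*$ into a part that is affine along each edge and a part that vanishes at the nodes. These parts are orthogonal for the Hessian $H$ of $W_0$. Indeed, the links of an edge all have the same Hessian, and the increments of the second part along an edge add up to zero.

On the first part, $H$ is the Hessian of $U_{\nu'}$ times a factor comparable to $\re^{-m\ell}$ up to a power of $\ell$. On the second part, it is a sum over the edges of discrete Dirichlet Laplacians, multiplied by $W_e''$ in the longitudinal direction and by $W_e'/r$ in the transverse direction. Those Laplacians have eigenvalues at least $cn_e^{-2}$. The splitting and its inverse have norms $\lesssim1$. We conclude that the kernel $\mathcal K$ of $H$ consists exactly of the Euclidean motions of $y^*$, and that
\begin{equation}\label{Hinv}
\big\|(H|_{\mathcal K^\perp})^{-1}\big\|\lesssim\re^{m\ell}.
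\end{equation}

\emph{Step 3: separation.} We claim that, for some $\kappa>0$, any two points of $y^*$ are at least $2\kappa\ell$ apart, and any two unlinked points of opposite types are at least $(1+2\kappa)\ell$ apart. This is clear for points on one edge, and for points on disjoint edges.

Suppose the points are $i\ge1$ and $j\ge1$ links away from the common node of two edges. Let these edges have link lengths $r,r'$ and meet at the angle $\theta$, which is bounded away from zero. The squared distance is
\[
(ir-jr')^2+2ij\,rr'(1-\cos\theta).
\]
The second term gives the first claim. It also gives the second claim when $ij(1-\cos\theta)\ge2$. In the remaining cases $i$ and $j$ are bounded, and opposite types force $i-j$ to be odd. The first term is then at least $(1-o(1))\ell^2$, and the claim follows.

Thus every $y$ with $|y-y^*|\le1$ is $\ell$-separated, and the unlinked pairs contribute $\lesssim\re^{-m(1+\kappa)\ell}$ to $\nabla W$. Proposition \ref{red}(a) now gives, for $|\dot y|\le1$,
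\begin{equation}\label{fH}
|f(y^*+\dot y)+H\dot y|\lesssim\re^{-m\ell}\big(|\dot y|^2+\eta^{3/4}\big).
\end{equation}

\emph{Step 4: the forces vanish.} Let $\Pi_0$ be the orthogonal projection onto $\mathcal K^\perp$. By \eqref{Hinv} and \eqref{fH}, the continuous map
\[
\dot y\mapsto\dot y+H^{-1}\Pi_0f(y^*+\dot y)
\]
sends the ball of radius $\eta^{1/2}$ in $\mathcal K^\perp$ into itself. By Brouwer's theorem there is a $y$ with $|y-y^*|\le\eta^{1/2}$ and $f(y)\in\mathcal K$. That is, $f_j=\Xi(y_j^*)$ for an infinitesimal Euclidean motion $\Xi$, and clearly $[\Xi]\lesssim|f|$. Proposition \ref{red}(b) yields
\[
|f|^2=\sum_jf_j\cdot\Xi(y_j^*)\lesssim\eta^{1/2}\,[\Xi]\,|f|\lesssim\eta^{1/2}|f|^2 .
\]
Hence $f=0$ for large $\ell$, and Proposition \ref{red}(c) completes the proof.
\end{proof}

\subsection{Networks with prescribed degrees}

We start from the network $\cN_0$ formed by an equilateral triangle $a_1a_2a_3$ of cables, with three struts of length one joining the vertices to the center $o$. All four nodes have type $+1$.

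We enlarge networks by \emph{inserting a kite} in a cable $aa'$. Choose points $b,b'$ such that $aba'b'$ is a strictly convex quadrilateral and the new graph is plane. Remove the edge $aa'$, and add the four sides and the diagonal $bb'$. Give $b$ and $b'$ a common type $t$.

The result is again a network. To see this, recall that the complete graph on $a,b,a',b'$ has a one-dimensional space of stresses, with one sign on the sides and the other on the diagonals. Add to $\omega$ the multiple that cancels $\omega_{aa'}$. The sides become cables and $bb'$ becomes a strut. Conversely, given any stress of the new graph, subtract the multiple that cancels it on $bb'$. Equilibrium at $b$ and $b'$ then makes it vanish on the four sides, which leaves a stress of the old graph. So (N1) holds.

Any cable admits a thin rhombus as a kite. Suppose the cable has length $L$ and tension $\omega$, and the rhombus has a small half-angle $\theta$ at $a$ and $a'$. The four sides have length $L/(2\cos\theta)$ and tension $\omega/(2\cos\theta)$. The strut has length $L\tan\theta$ and tension $-\omega\tan\theta$. So, as $\theta\to0$, the three quantities change by
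\begin{equation}\label{rh}
\delta\cC=-\omega L\ln2+o(1),\qquad \delta\Lambda=tL\tan\theta,\qquad \delta\mathcal T=-t-\tfrac12(t_a+t_{a'}).
\end{equation}

\begin{lemma}\label{family}
For every integer $k$ there is a smooth family of networks $\cN(\tau)$, defined for $\tau$ near $0$, such that $\mathcal T=k$, $\cC(0)\neq0$, $\Lambda(0)=0$, and $\Lambda'(0)\ne0$.
\end{lemma}

\begin{proof}
Insert a kite of type $-1$ in the cable $a_1a_2$ of $\cN_0$, as follows. Take $b'$ halfway between $o$ and the midpoint of $a_1a_2$. Take $b$ on the same ray from $o$, outside the triangle, with $|b-b'|=3+\tau$. This gives a family with $\Lambda(\tau)=-\tau$ and $\mathcal T=-2$. It has a cable whose ends are of opposite types, namely $a_1b$.

Suppose we have a family in which $\Lambda$ has a simple zero and some cable has ends of opposite types. Insert a thin rhombus of type $t$ in that cable. By \eqref{rh} and the implicit function theorem, $\Lambda$ still has a simple zero nearby, which we rename $\tau=0$. The integer $\mathcal T$ changes by $-t$, and the value of $\cC$ at the zero strictly decreases. One of the new cables again has ends of opposite types.

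Repeating this step, we reach $\mathcal T=k$. If then $\cC(0)=0$, we perform two more steps, with $t=1$ and $t=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take the family of Lemma \ref{family} with $k=N+P$. By \eqref{re} and the intermediate value theorem, for each large $\ell$ there is a $\tau=O(\ell^{-1})$ such that $\cN(\tau)$ satisfies $\sum_{\rm struts}t_e\nu_e=0$.

Choose integers $n_e$ of the right parity with $|n_e-\ell^4\nu_e|\le1$. Then $\sum_{\rm struts}t_en_e$ is even and bounded independently of $\ell$. By changing $n_e$ on one strut by a bounded even number, we make this sum equal to $-2P$.

Proposition \ref{net} now gives a solution with energy at least $c\ell^4$. Its degrees are $(N,P)$ by \eqref{deg}. It has nondegenerate vortices of both types, so it is not BPS. Letting $\ell\to\infty$ proves the theorem.
\end{proof}

We also obtain the last assertion of Theorem \ref{th2}. If $\cC\neq0$ for $\cN_0$, use $\cN_0$ itself. Otherwise, insert one thin rhombus of type $+1$, which makes $\cC<0$ by \eqref{rh}. All struts then have type $+1$. The solutions given by Proposition \ref{net} contain exactly the species $(+,+)$, $(-,+)$, and $(-,-)$.

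\section{Solutions with at most two species: proof of equivalence}

As in \cite{T2}, we combine a maximum principle with a virial identity. The obstacle is that the coefficient $\phi_3$ in \eqref{p} changes sign. We get around it by locating the extrema of $p$.

\begin{lemma}\label{min}
If a solution has $p<0$ somewhere, then it contains a vortex of species $(-,+)$.
\end{lemma}

\begin{proof}
By \eqref{decay}, $p$ attains a negative minimum, say at the origin. If $g(0)>0$, then $\nabla p(0)=0$ and \eqref{p} give $\beta(0)=0$. So $\Delta p(0)=g(0)p(0)<0$, which is impossible. Hence the origin is a vortex.

Observe next that $p$ cannot be constant near the origin. Otherwise \eqref{p} would give $\beta=0$ and then $gp=0$ there, because the analytic function $g$ is positive on a dense set.

If $\phi(0)=-\bn$, then $\Delta p\le0$ near the origin by \eqref{p}. The strong maximum principle makes $p$ locally constant, a contradiction. Hence $\phi(0)=\bn$. It remains to exclude $|a_+|>|a_-|$ in \eqref{taylor}.

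Suppose first that $a_-=0$. Then $|\beta|=O(|z|^k)$, while $\sqrt g\ge c|z|^k$. Therefore $|\beta|^2\le C\sqrt g\,|\beta|=C|\nabla p|$. By \eqref{p}, $\Delta p\le C|\nabla p|$ near the origin, and again $p$ would be locally constant.

Suppose next that $0<|a_-|<|a_+|$. In the coordinate $w$, the first two equations of \eqref{first} read
\[
(\pa_1+\ii\pa_2)p=\frac{4\bar w\,(D_1+\ii D_2)w}{(1+|w|^2)^2}
=8k\,a_-\bar z^{k-1}(\bar a_+\bar z^k+\bar a_-z^k)+O(|z|^{2k}).
\]
Since $p$ is real, integration gives
\[
p(z)-p(0)=4\operatorname{Re}(a_-\bar a_+\bar z^{2k})+4|a_-|^2|z|^{2k}+O(|z|^{2k+1}).
\]
This takes negative values arbitrarily near the origin, which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Apply the two symmetries of Section 2.1 to Lemma \ref{min}. We find that the four inequalities
\begin{equation}\label{four}
\inf p<0,\qquad \sup p>0,\qquad \sup q>0,\qquad \inf q<0
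\end{equation}
force the presence of the species $(-,+)$, $(-,-)$, $(+,+)$, and $(+,-)$, respectively.

Suppose the solution is not BPS. Then $p\not\equiv0$, for otherwise \eqref{p} gives $\beta\equiv0$. Likewise $q\not\equiv0$. By analyticity, $pq\not\equiv0$. Now take $\Xi=\chi(x/R)\,x$ in \eqref{T} and let $R\to\infty$. The trace of $T$ is $F^2-\mu^2=pq$, so
\[
\int_{\R^2}pq\,\dd x=0 .
\]
Thus $pq$ changes sign. One of $p,q$ must then change sign, and the other is not identically zero. At least three of the inequalities \eqref{four} hold, so at least three species are present. The examples with exactly three were constructed at the end of Section 5.
\end{proof}

\section{The dually gauged model}

\begin{proof}[Proof of Theorem \ref{th3}]
Replacing $\psi$ by $(\psi_1,-\psi_2,-\psi_3)$ and $(c,d)$ by $(-c,-d)$ preserves the energy and the BPS equations. So we may assume $\mathsf C_{12}\ge0$.

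Let $R_\theta$ denote rotation about $\bn$. Minimize \eqref{dual} among $H^1_{\rm loc}$ fields that satisfy
\[
\phi(\re^{\ii\theta}x)=R_\theta\phi(x),\qquad \psi(\re^{\ii\theta}x)=R_\theta\psi(x),\qquad A^{(i)}=a_i(|x|)\,\dd\theta .
\]
This class contains fields of finite energy, such as a pair of basic vortices. Its connections are divergence free and are determined by their curvatures. So a minimizing sequence is bounded in $H^1_{\rm loc}$, and a minimizer exists by lower semicontinuity.

Replace $(\phi_3,\psi_3)$ by $(|\phi_3|,-|\psi_3|)$. This leaves the first three terms of \eqref{dual} unchanged and does not increase the last. We may therefore assume $\phi_3\ge0\ge\psi_3$.

Radial components of invariant connections can be removed by invariant gauge transformations. Hence the minimizer is critical under all invariant variations, and by averaging over rotations it is a weak solution. Write $\phi_1+\ii\phi_2=\varphi(r)\re^{\ii\theta}$. The integral of $(|\varphi'|^2+|\varphi|^2/r^2)\,r$ is finite near $r=0$, so $\varphi$ is continuous and $\varphi(0)=0$. The same applies to $\psi$. Thus both maps are continuous, with $\phi(0)=\bn$ and $\psi(0)=-\bn$. By the standard regularity theory for continuous weak solutions of systems with quadratic growth, the solution is smooth.

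Neither map is constant, since the energy is finite. Suppose $\beta=0$ for $\psi$. Then the stereographic coordinate of $\psi$ is meromorphic up to a smooth nonvanishing factor, and has a pole at the origin. Its winding number on small circles is then negative, whereas equivariance makes it $+1$. Similarly, if $\alpha=0$ for $\phi$, then the coordinate of $\phi$ has an antiholomorphic zero at the origin, and its winding number is negative instead of $+1$. So neither set of BPS equations holds.
\end{proof}

When $a^2+b^2=c^2+d^2$, more can be said. The ansatz $\phi=\psi$, $A^{(1)}=A^{(2)}$ reduces the equations of \eqref{dual}, after a dilation, to \eqref{EL} with $\sigma=0$. Theorem \ref{th1} then gives infinitely many non-BPS solutions in which both maps have any prescribed common degrees $(N,P)$.

\section{Summary and comments}

We have decided the equivalence problem for the planar gauged harmonic map model with broken symmetry.

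\begin{enumerate}
\item[(i)] Every topological class contains infinitely many finite-energy solutions of the second-order equations that are not BPS. This includes the vacuum class and the classes with $NP<0$.
\item[(ii)] These solutions are equilibria of holomorphic and antiholomorphic vortices under the force law \eqref{W}. Every network with $\cC\ne0$ gives rise to such solutions.
\item[(iii)] The first- and second-order equations are equivalent for solutions with at most two species of vortices. Three species suffice to break the equivalence.
\item[(iv)] In the dually gauged model, the equivalence fails for all couplings.
\end{enumerate}

Several questions are not answered here. Our solutions contain many vortices, and we do not know the least number of vortices, or the least energy, of a non-BPS solution. We also do not know whether every stable solution of \eqref{EL} is BPS. The symmetric vacua $\sigma=\pm1$ are massless and lie outside our method. Finally, it would be interesting to see whether these equilibria persist as configurations of cosmic strings when gravity is switched on.

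\end{document}
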